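\documentclass[12pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A simple quantum algorithm for connectivity with cut queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cut query to a graph names a set of vertices and is answered by the number of edges leaving that set.
Lee, Santha, and Zhang proved that a quantum algorithm can find the connected components of an $n$-vertex graph
with $O(\log(n)^6)$ cut queries. Auza and Lee later simplified the proof and lowered the bound to $O(\log(n)^5)$.
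We give a self-contained proof of about two pages. It yields a spanning forest, and hence the components, with
$O(\log(n)^3)$ cut queries and error probability at most $2/n$.

Both earlier proofs estimate degrees, group vertices by degree, sample under a Chernoff bound, and recover sparse
vectors. We need none of these steps. The ingredients that remain are the original Bernstein-Vazirani algorithm,
random merging of trees, and one distribution on vertex sets that isolates a neighbor with the same
probability whatever the degree.
\end{abstract}

\section{Introduction}
For a simple undirected graph $G=(V,E)$ on $n$ vertices and a set $S \subseteq V$, let $c(S)$ count the edges between $S$ and
$V \setminus S$. We consider algorithms that know $V$ and can learn about $E$ only through an oracle for $c$.
A call to this oracle is a \emph{cut query}.

The model owes much of its interest to submodular function minimization, since $c$ is submodular and $G$ is connected
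exactly when $c$ is positive on all nonempty proper subsets of $V$. A randomized algorithm needs $\Omega(n/\log(n))$ cut queries to decide
connectivity, by the communication lower bound of \cite{BFS86}. The main theorem of Lee, Santha, and Zhang \cite{LSZ21}
says that a quantum algorithm can output all the connected components with $O(\log(n)^6)$ cut queries and error probability
$O(\log(n)^2/n)$. A further argument in their paper finds a spanning forest with $O(\log(n)^8)$ queries.

The simplest proof that we know of is due to Auza and Lee \cite{AL21}, who find a spanning forest with constant
probability using $O(\log(n)^5)$ queries. They run a randomized form of Bor\r{u}vka's algorithm. The difficulty lies in
a subroutine that, given two disjoint vertex sets, finds a neighbor in the second set for every vertex of the first
that has one. This subroutine buckets the vertices by degree and rests on four imported results:
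\begin{enumerate}
\item a lemma of \cite{LSZ21} that learns an integer vector by a Fourier transform over $\mathbb{Z}_M$,
\item a theorem on non-adaptive approximate counting with OR queries \cite{Bsh19},
\item a sampling lemma of \cite{LSZ21}, proved by a Chernoff bound, and
\item a theorem on recovering sparse vectors by non-adaptive group testing \cite{BDKS17}.
\end{enumerate}

We show that the subroutine and all four results can be avoided. Our algorithm outputs a spanning forest and the connected components
with $O(\log(n)^3)$ cut queries and error probability at most $2/n$ (Theorem~\ref{thm:main}). This implies both of the above
theorems of \cite{LSZ21}, with their error bounds. The proof uses no result from the literature.

\subsection{Our techniques}
The earlier algorithms insist that, in each round, all the relevant vertices find a neighbor with high probability. They must therefore match a
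sampling rate to each degree, keep $\Theta(\log(n))$ neighbors so that concentration applies, and then tell those neighbors apart.
We ask only that a vertex find a neighbor with probability about $1/\log(n)$. Linearity of expectation then takes the
place of concentration, and it is enough to handle the vertices that have \emph{exactly one} neighbor in the sample.

Two simplifications follow. First, degrees no longer matter. If the size $t$ of a random set is drawn with
probability proportional to $1/t$, then the set meets any given nonempty set in exactly one point with probability
$1/H_n$, where $H_n$ is the harmonic number. Second, parities suffice in place of counts. If $v$ is the only neighbor of $u$ in $T$, then
$u$ has an odd number of neighbors in a subset of $T$ precisely when that subset contains $v$. Otherwise this equivalence fails for half of the subsets.
The Bernstein-Vazirani algorithm \cite{BV97} returns these parities for all $u \notin T$ at once, with four cut queries per subset.

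The algorithm is now a single loop. It keeps a forest, samples $T$ from a random half of the trees, and joins each vertex
outside $T$ that has exactly one neighbor in $T$ to that neighbor.

\subsection{Related work}
Applying Bernstein-Vazirani to cut queries inside a contraction algorithm is the idea of \cite{LSZ21}.
Splitting the trees into two random halves, and measuring progress in expectation, follows \cite{AL21}. Our
Lemma~\ref{lem:shrink} is a variant of their analysis. Lemma~\ref{lem:parity} is essentially the case of modulus $2$ of the
primitive in \cite{LSZ21}, and Montanaro and Shao \cite{MS20} use its analogue for parity queries to learn graphs.

Isolating one element by sampling at a guessed rate goes back to Valiant and Vazirani \cite{VV86}. Together with a
fingerprint test for success, it is the usual basis of $\ell_0$ sampling (see \cite{JST11}), and it is combined with Bor\r{u}vka's algorithm
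in the connectivity sketches of \cite{AGM12,KKM13}. Those sketches sample edges, whereas we sample vertices. Auza and Lee also
take $\ell_0$ sampling as their template. An isolation probability of $\Omega(1/\log(n))$ is thus well known; see also the
unique coverage problem \cite{DFHS08}. We use the harmonic distribution because it turns this estimate into an identity, and
we claim no priority for that identity. Our contribution is to show that isolation and parities can replace
the counting and recovery machinery of \cite{LSZ21,AL21}, and that the query bound improves as a result.

The algorithm of \cite{AL21} also covers weighted graphs and other oracles. Like the main theorem of \cite{LSZ21}, our
result is about simple graphs. For the classical complexity of connectivity, and for quantum algorithms for edge connectivity, see \cite{AEG22}.

\subsection{Organization}
Section~\ref{sec:pre} fixes the model and proves one classical and one quantum primitive. Section~\ref{sec:unique} learns
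unique neighbors from parities, and Section~\ref{sec:connect} gives the algorithm and proves the theorem. Two questions are posed in Section~\ref{sec:conclusion}.

\section{Preliminaries and primitives} \label{sec:pre}
Throughout, $G=(V,E)$ is a simple undirected graph with $|V| = n \ge 2$, and $N(u)$ is the set of neighbors of $u$.
We write $\log$ for the base $2$ logarithm and $H_n = \sum_{t=1}^n 1/t \le 1 + \ln(n)$.

A quantum cut query is the unitary $\ket{S}\ket{a} \mapsto \ket{S}\ket{a \oplus c(S)}$, where $S$ is stored with one qubit per vertex and $c(S)$ is
written in binary. Let $i = \sqrt{-1}$. Either of the maps $\ket{S} \mapsto i^{\pm c(S)}\ket{S}$ costs two queries: compute $c(S)$,
apply the phase, and erase $c(S)$.

\begin{definition}[Harmonic sample]
A \emph{harmonic sample} is a random set $X \subseteq V$ obtained by choosing $t \in \{1,\ldots,n\}$ with probability $1/(tH_n)$,
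and then a uniformly random subset of size $t$.
\end{definition}

\begin{lemma}[Isolation]
\label{lem:isolate}
Let $X$ be a harmonic sample. Then $\Pr[\,|X \cap W| = 1\,] = 1/H_n$ for every nonempty $W \subseteq V$.
\end{lemma}

\begin{proof}
List $V$ in a uniformly random order, and let $p_t$ be the probability that the first element of $W$ appears in position $t$.
As $W$ is nonempty, $\sum_{t=1}^n p_t = 1$. The first $t$ positions hold a uniformly random subset of size $t$. The event that
exactly one of them holds an element of $W$ splits into $t$ cases according to that position. By symmetry the cases are
equally likely, and the last has probability $p_t$. Hence
\[
\Pr[\,|X \cap W| = 1\,] = \sum_{t=1}^n \frac{1}{tH_n} \cdot t p_t = \frac{1}{H_n} \enspace. \qedhere
\]
\end{proof}

The next lemma is the only quantum step of the algorithm.

\begin{lemma}[Parities]
\label{lem:parity}
Given $T \subseteq V$, a quantum algorithm making four cut queries can output, without error, the parity of $|N(u) \cap T|$ for every $u \in V \setminus T$.
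\end{lemma}

\begin{proof}
Let $d_u = |N(u) \cap T|$. For $S \subseteq V \setminus T$ there are $\sum_{u \in S} d_u$ edges between $S$ and $T$, so
\[
c(S) + c(T) - c(S \cup T) = 2\sum_{u \in S} d_u \enspace.
\]
Prepare the uniform superposition over $S \subseteq V \setminus T$, and use four queries to apply the phases $i^{c(S)}$ and $i^{-c(S \cup T)}$.
Up to normalization and the global phase $i^{-c(T)}$, the state is now
\[
\sum_{S \subseteq V \setminus T} (-1)^{\sum_{u \in S} d_u} \ket{S} = \bigotimes_{u \in V \setminus T} \left( \ket{0} + (-1)^{d_u} \ket{1} \right) \enspace.
\]
Measuring the qubit of each $u$ in the Hadamard basis gives $d_u \bmod 2$.
\end{proof}

\section{Learning unique neighbors} \label{sec:unique}
\begin{definition}[Unique neighbor edges]
For $T \subseteq V$, let $U(T)$ be the set of edges $\{u,v\}$ such that $u \notin T$ and $N(u) \cap T = \{v\}$.
\end{definition}

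\begin{lemma}[Learn Unique]
\label{lem:unique}
There is a quantum algorithm Learn Unique$(T,b)$ that, given $T \subseteq V$ and a positive integer $b$, makes $4b$ cut queries and outputs $U(T)$
except with probability at most $n^2 2^{-b}$.
\end{lemma}

\begin{proof}
Choose independent uniformly random subsets $T_1, \ldots, T_b$ of $T$, and apply Lemma~\ref{lem:parity} to each of them.
Output every pair $\{u,v\}$ with $u \notin T$ and $v \in T$ that passes the test
\[
|N(u) \cap T_j| \equiv |\{v\} \cap T_j| \pmod 2 \qquad \text{for all } j \in \{1, \ldots, b\} \enspace.
\]
Fix $u \notin T$ and $v \in T$, and let $D \subseteq T$ be the symmetric difference of $N(u) \cap T$ and $\{v\}$. The test asks that every $|D \cap T_j|$ be even.
If $\{u,v\} \in U(T)$, then $D$ is empty and the pair passes. Otherwise $D$ is nonempty, so each $|D \cap T_j|$ is even independently with probability $1/2$,
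and the pair passes with probability $2^{-b}$. There are at most $n^2$ pairs, so a union bound finishes the proof.
\end{proof}

\section{A quantum algorithm for connected components} \label{sec:connect}
Algorithm~\ref{alg:forest} grows a forest $F$ on the vertex set $V$, starting from $n$ one-vertex trees. In each round it selects a
random half of the trees and draws $T$ from their vertices. Thus when a vertex of an unselected tree finds a neighbor in $T$,
that neighbor lies in a different tree.

\begin{algorithm}[ht]
\caption{Spanning forest and connected components}
\label{alg:forest}
\hspace*{\algorithmicindent} \textbf{Input:} The vertex set $V$ of $G$, and quantum access to its cut function. \\
\hspace*{\algorithmicindent} \textbf{Output:} A spanning forest of $G$, and the vertex sets of its trees.
\begin{algorithmic}[1]
\State $F \gets \emptyset$, \quad $r \gets \ceil{8 H_n \ln(n)}$, \quad $b \gets \ceil{\log(r n^3)}$
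\For{$r$ rounds}
  \State $B \gets$ the vertices of a random set of trees of $F$, each selected by an independent fair coin
  \State $T \gets B \cap X$, where $X$ is a fresh harmonic sample
  \State Add the edges of Learn Unique$(T,b)$ to $F$ in turn, skipping any whose ends are already connected
\EndFor
\State \Return $F$ and the vertex sets of its trees
\end{algorithmic}
\end{algorithm}

For a forest $F \subseteq E$, let $\Phi(F)$ be the number of trees of $F$ minus the number of connected components of $G$. This is an
integer between $0$ and $n$, and it is $0$ exactly when $F$ is a spanning forest of $G$. An \emph{ideal round} is a round
in which the call to Learn Unique is replaced by the true set $U(T)$. Ideal rounds keep $F$ a forest contained in $E$.

\begin{lemma}[Shrink]
\label{lem:shrink}
Let $F \subseteq E$ be a forest, and let $F'$ be the result of one ideal round applied to $F$. Then
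$\E[\Phi(F')] \le \left(1 - \frac{1}{4H_n}\right) \Phi(F)$.
\end{lemma}

\begin{proof}
Call a tree of $F$ \emph{absorbed} if it is not selected and contains an endpoint of an edge in $U(T)$. The other endpoint of that edge lies
in $T \subseteq B$, so $F'$ joins each absorbed tree to a selected tree. Every tree of $F'$ therefore contains a tree of $F$ that is not absorbed, and
so $\Phi(F) - \Phi(F')$ is at least the number of absorbed trees.

Consider a tree $C$ of $F$ that some edge of $G$ leaves, and fix such an edge $\{u,v\}$ with $u$ in $C$. As $u$ and $v$ lie in different trees, with probability $1/4$ we have
$u \notin B$ and $v \in B$. Condition on any such $B$. The set $W = N(u) \cap B$ is nonempty and $N(u) \cap T = X \cap W$.
By Lemma~\ref{lem:isolate}, with probability $1/H_n$ the vertex $u$ has exactly one neighbor in $T$, and then $C$ is absorbed. So $C$ is absorbed
with probability at least $1/(4H_n)$.

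A tree that no edge leaves is a connected component of $G$, so at least $\Phi(F)$ trees have a leaving edge. The expected number of absorbed trees
is thus at least $\Phi(F)/(4H_n)$.
\end{proof}

\begin{theorem}
\label{thm:main}
On every $n$-vertex graph $G$, Algorithm~\ref{alg:forest} makes $O(\log(n)^3)$ cut queries and, with probability at least $1 - 2/n$, outputs a spanning forest and the connected
components of $G$. In particular, it decides whether $G$ is connected.
\end{theorem}

\begin{proof}
The algorithm always makes $4br$ queries, where $r = O(\log(n)^2)$ and $b = O(\log(n))$.

Suppose first that all rounds are ideal. By Lemma~\ref{lem:shrink} and induction, the final forest satisfies
\[
\Pr[\Phi(F) \ge 1] \le \E[\Phi(F)] \le n \left(1 - \frac{1}{4H_n}\right)^r \le n e^{-2\ln(n)} = \frac{1}{n} \enspace.
\]
If the actual algorithm is run with the same coins and harmonic samples, it agrees with the ideal run until some call to Learn Unique errs.
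By Lemma~\ref{lem:unique} each call errs with probability at most $n^2 2^{-b}$, whatever happened before it. The two runs therefore differ with probability at most
$r n^2 2^{-b} \le 1/n$. Hence with probability at least $1 - 2/n$ the output $F$ is a spanning forest of $G$, and the vertex sets of its trees are the connected components.
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}
The three logarithms in Theorem~\ref{thm:main} pay for shrinking the number of trees, for guessing the size of the sample, and for naming a neighbor.
The proof suggests two questions.
\begin{enumerate}
\item Can any of these factors be removed? An algorithm that only has to decide connectivity might not need to name neighbors at all.
\item The algorithm uses cut values only modulo $4$, and in a weighted graph it would not see edges of even weight.
Do $O(\log(n)^3)$ queries still suffice when the weights are positive integers bounded by a polynomial in $n$?
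\end{enumerate}

\end{document}
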